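\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Harnack inequality and initial traces]{Harnack inequality and initial traces for fully nonlinear anisotropic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of exponents in which non-negative solutions to fully nonlinear anisotropic evolution equations satisfy an intrinsic Harnack inequality. Fast and slow directions may be present together, and the coefficients may be measurable in time and have small oscillation in space. We also find the exact range for the stationary equation. When every direction is either fast or slow, we characterize the initial traces of non-negative solutions.
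\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine the exponents for which a Harnack inequality holds for non-negative solutions to
\begin{equation}\label{eq}
\partial_t u-\sum_{j=1}^N\partial_j\big(a_j(x,t,u)|\partial_j u^{m_j}|^{p_j-2}\partial_j u^{m_j}\big)=0,\qquad m_j>0,\quad p_j>1.
\end{equation}
The coefficients are measurable in $(x,t)$, and for some $\Lambda\ge1$ and all $s,s'>0$ they satisfy
\begin{equation}\label{coef}
\Lambda^{-1}\le a_j(x,t,s)\le\Lambda,\qquad |a_j(x,t,s)-a_j(x,t,s')|\le\Lambda|\log s-\log s'|.
\end{equation}
The case $a_j\equiv1$ is called the \emph{model equation}. Nastasi, Pe\~na Ayala and Vestberg \cite{NPV} proved existence, comparison and uniqueness results for the Cauchy--Dirichlet problem for \eqref{eq}, assuming $1\le m_j<p_j'\min_i m_i$. We do not use this restriction. Their coefficients are Lipschitz continuous in $u$, which gives the second condition in \eqref{coef} on any bounded range of $u$.

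The flux in the $j$th direction is homogeneous in $u$ of degree
\[
\gamma_j:=m_j(p_j-1).
\]
The direction is \emph{slow} if $\gamma_j>1$ and \emph{fast} if $\gamma_j<1$. We write $\gamma_+=\max_j\gamma_j$, $p_+=\max_jp_j$ and
\[
P:=\sum_{j=1}^N\frac1{p_j}=\frac N{\bar p},\qquad \Gamma:=\sum_{j=1}^N\frac{\gamma_j}{p_j},\qquad \theta:=\frac{1+\Gamma}{P}.
\]
Our main result is that the intrinsic Harnack inequality holds \emph{if and only if}
\begin{equation}\label{H}
\max\{1,\gamma_1,\dots,\gamma_N\}<\theta. \tag{H}
\end{equation}
For time-independent solutions it holds if and only if
\begin{equation}\label{S}
(P-1)\gamma_+<\Gamma. \tag{S}
\end{equation}
Sufficiency is proved for coefficients whose oscillation in $x$ is small, with no continuity in $t$. Necessity is proved for the model equation. In the two most studied cases \eqref{H} reads
\begin{align*}
\max\{2,p_+\}&<\bar p\,\big(1+\tfrac1N\big)&&\text{if } m_j\equiv1,\\
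\max\{1,m_1,\dots,m_N\}&<\tfrac1N\textstyle\sum_jm_j+\tfrac2N&&\text{if } p_j\equiv2.
\end{align*}
For $m_j\equiv1$ and $\bar p<N$, condition \eqref{S} becomes $p_+<(N-1)\bar p/(N-\bar p)$.

The closest earlier result is due to Ciani, Mosconi and Vespri \cite{CMV}. They proved the Harnack inequality for the model equation with $m_j\equiv1$, $2<p_j<\bar p(1+1/N)$ and $\bar p<N$. They asked whether it persists for $p_+$ between $\bar p(1+1/N)$ and $\bar p(1+2/N)$, and they named $p_+<N\bar p/(N-\bar p)$ as the natural range for the elliptic inequality. Our results show that the first question has a negative answer, and that the elliptic threshold is the smaller exponent $(N-1)\bar p/(N-\bar p)$.

The case $\gamma_j\equiv1$, the anisotropic Trudinger equation, is treated in \cite{CHSS2,CGS}. Expansion of positivity for a restricted range of $m_j$ and $p_j$ is obtained in \cite{CHSS1}. The operators in \cite{CHSS1,CHSS2} may depend measurably on $x$, so those results are not contained in ours. Elliptic Harnack inequalities for operators that are linear in some directions and singular in the others appear in \cite{LSV,CSV}. To our knowledge, no pointwise local Harnack inequality was available when fast and slow directions occur together, and the optimal range was not known even for $m_j\equiv1$.

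The argument of \cite{CMV} compares the solution with a compactly supported self-similar solution, and therefore needs all directions to be slow. Our proof uses no self-similar solution, no finite speed of propagation and no continuity of solutions. We first show that under \eqref{H} a given amount of mass can neither concentrate nor escape in a short time. This holds for measurable coefficients. We then freeze the coefficients in $x$ and use reflections to turn this information into a pointwise lower bound. Reflections were used for a similar purpose by Aronson and Caffarelli \cite{AC} for the porous medium equation. For anisotropic equations they were used by Feo, V\'azquez and Volzone \cite{FVV1,FVV2,FVV3} in their study of self-similar solutions; see also \cite{Mixed} for self-similar solutions in the mixed regime. We return to the original coefficients by a comparison principle with an error term.

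As an application we describe the initial traces of non-negative solutions in $\R^N\times(0,T)$. In the isotropic theory, slow diffusion imposes a growth condition on the trace, while supercritical fast diffusion imposes none. In the mixed case we find a necessary and sufficient condition on boxes that grow in the slow directions and shrink in the fast ones.

We recall some of the history. After Moser's theorem \cite{Mo}, the intrinsic form of the Harnack inequality was found by DiBenedetto \cite{DiB}. Measurable coefficients were treated by DiBenedetto, Gianazza and Vespri, see \cite{DGV}, and by Kuusi \cite{Ku}. Isotropic doubly nonlinear equations were considered by Vespri \cite{Ve}. The theory of initial traces is due to \cite{AC,BCP,DK} for the porous medium equation, to \cite{HP} for fast diffusion, and to \cite{DH} for the $p$-Laplacian. Existence for a class of anisotropic equations with growing data was proved by Degtyarev and Tedeev \cite{DT}.

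Section \ref{sec:setting} states the results, and Section \ref{sec:prelim} collects the basic tools. Section \ref{sec:upper} contains local upper bounds, and Section \ref{sec:comp} the comparison principle. The Harnack inequalities are proved in Section \ref{sec:harnack} and their optimality in Section \ref{sec:opt}. Section \ref{sec:trace} deals with initial traces. A compactness lemma and an existence lemma are placed in the appendix.

\section{Setting and main results}\label{sec:setting}

We write $A_j[u]=a_j(x,t,u)|\partial_ju^{m_j}|^{p_j-2}\partial_ju^{m_j}$, with the value zero where $u=0$.

\begin{defin}\label{def}
Let $G\subset\R^{N+1}$ be open. A non-negative $u\in L^\infty_\loc(G)$ with $\partial_ju^{m_j}\in L^{p_j}_\loc(G)$ for all $j$ is a \emph{solution} (\emph{supersolution}) of \eqref{eq} in $G$ if
\[
\iint_G A[u]\cdot\nabla\varphi-u\,\partial_t\varphi\,dx\,dt=0\quad(\ge0)
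\]
for all non-negative $\varphi\in C_o^\infty(G)$. A (super)solution \emph{on} a closed cylinder is a (super)solution in an open set containing that cylinder.
\end{defin}

A solution has a representative that is weakly continuous in time, and we always use it. A time is \emph{regular} for a supersolution if it is a Lebesgue point of $t\mapsto u(\cdot,t)\in L^1$ on the box under consideration. Almost every time is regular. The \emph{data} are $N$, $m_j$, $p_j$ and $\Lambda$. For a cylinder $Q$ we set
\[
\osc(Q):=\sup\big\{|a_j(x,t,s)-a_j(y,t,s)|\,:\,(x,t),(y,t)\in Q,\ s>0,\ 1\le j\le N\big\}.
\]

Let $K=(-1,1)^N$. The intrinsic box of level $k>0$ and time scale $\tau>0$ is
\[
K(k,\tau):=\prod_{j=1}^N(-r_j,r_j),\qquad r_j=r_j(k,\tau):=\big(\tau k^{\gamma_j-1}\big)^{1/p_j}.
\]
If $u$ is a (super)solution, then
\begin{equation}\label{scale}
k^{-1}u\big(x_0+(r_1x_1,\dots,r_Nx_N),\,t_0+\tau t\big)
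\end{equation}
is a (super)solution of an equation with the same data and the same oscillation of the coefficients. This scaling takes $K(k,\tau)$ to $K$. We have
\begin{equation}\label{mass}
k|K(k,\tau)|=2^N\big(\tau k^{\theta-1}\big)^P,\qquad r_j^{p_j}=\big(\tau k^{\theta-1}\big)\,k^{\gamma_j-\theta}.
\end{equation}
Thus \eqref{H} says that, among boxes of a given mass $k|K(k,\tau)|$, the time scale and all side lengths shrink as the level grows.

\subsection{Harnack inequality}

\begin{theo}\label{thm:harnack}
Assume \eqref{H}. There are constants $\kappa\ge1$, $C\ge\kappa+1$ and $\omega_0>0$, depending only on the data, with the following property. Let $k,\tau>0$ and $Q=CK(k,\tau)\times(-2\tau,C\tau)$, and suppose that $\osc(Q)\le\omega_0$. Then every solution $u$ on $\overline Q$ satisfies
\[
\esssup_{K(k,\tau)\times(-\tau,0)}u\ge k\quad\Longrightarrow\quad\essinf_{K(k,\tau)\times(\kappa\tau,(\kappa+1)\tau)}u\ge\frac kC.
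\]
\end{theo}

Since $k$ is arbitrary, this contains both the forward and the backward Harnack inequality. If the coefficients do not depend on $x$, the theorem applies at all scales. If they are continuous in $x$, uniformly in $(t,u)$, it applies to all sufficiently small boxes. The main step is a weak Harnack inequality.

\begin{theo}\label{thm:weak}
Assume \eqref{H}. There are constants $\kappa\ge1$, $C\ge2\kappa$ and $\omega_0>0$, depending only on the data, with the following property. Let $Q=CK(k,\tau)\times(0,C\tau)$ and $\osc(Q)\le\omega_0$. If $u$ is a supersolution on $\overline Q$ for which $t=0$ is regular, then
\[
\frac1{|K(k,\tau)|}\int_{K(k,\tau)}u(x,0)\,dx\ge k\quad\Longrightarrow\quad\essinf_{K(k,\tau)\times(\kappa\tau,2\kappa\tau)}u\ge\frac kC.
\]
\end{theo}

The proofs proceed as follows.
\begin{enumerate}
\item A large value of a solution forces a definite amount of mass nearby. Conversely, a bound for the mass gives bounds for the solution and for its flux.
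\item Comparison with a Dirichlet problem shows that mass produces, at a later time, a level set of definite height and measure.
\item We restart from this level set, with coefficients frozen in $x$. Reflections give a pointwise lower bound for the new solution.
\item This solution lies below $u$ up to a small error in $L^1$, and a De Giorgi lemma removes the error.
\end{enumerate}

\subsection{Optimality}
Let $0<\kappa<C$ and $C\ge1$. Consider the following statement about the model equation.
\begin{itemize}
\item[$(*)$] Let $u$ be a bounded solution in an open set $G$. For almost every $(x_0,t_0)$ with $k:=u(x_0,t_0)>0$, and for every $\tau$ such that the closure of $(x_0,t_0)+CK(k,\tau)\times(-C\tau,C\tau)$ lies in $G$, we have $u(\cdot,t_0+\kappa\tau)\ge k/C$ a.e.\ in $x_0+C^{-1}K(k,\tau)$.
\end{itemize}
For $m_j\equiv1$ this is, up to the values of the constants, the forward inequality of \cite{CMV}.

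\begin{theo}\label{thm:iff}
Statement $(*)$ holds for some $\kappa$ and $C$ if and only if \eqref{H} holds.
\end{theo}

\begin{theo}\label{thm:elliptic}
Consider time-independent coefficients and solutions.
\begin{enumerate}
\item[(i)] Assume \eqref{S}. There are $C$ and $\omega_0>0$, depending only on the data, such that every solution on the closure of $CK(k,\tau)$ satisfies
\[
\esssup_{K(k,\tau)}u\ge k\quad\Longrightarrow\quad\essinf_{K(k,\tau)}u\ge\frac kC,
\]
provided that the oscillation of the coefficients in $CK(k,\tau)$ is at most $\omega_0$.
\item[(ii)] If \eqref{S} fails, then $(*)$ is false for all $\kappa$ and $C$, even for time-independent solutions.
\end{enumerate}
\end{theo}

Letting $\tau\to\infty$ in (i) shows that entire stationary solutions of the model equation satisfy $\esssup u\le C\essinf u$. If $m_j\equiv1$, we may apply this to $u-\essinf u$. Hence, under \eqref{S}, all such solutions are constant.

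\subsection{Initial traces}
A solution in $\R^N\times(0,T)$ has \emph{initial trace} $\mu$ if $\int u(x,t)\varphi(x)\,dx\to\int\varphi\,d\mu$ as $t\downarrow0$ for every continuous $\varphi$ with compact support. For a non-negative Radon measure $\mu$ we define
\[
\ell_\tau(\mu):=\sup_{R>0}\ \limsup_{k\to\infty}\ \sup_{x\in RK}\frac{\mu\big(x+K(k,\tau)\big)}{k|K(k,\tau)|},\qquad T_\mu:=\sup\{\tau>0:\ell_\tau(\mu)\le1\},
\]
with $\sup\emptyset=0$.

\begin{theo}\label{thm:trace}
Assume \eqref{H}. There are $C$ and $\omega_0>0$, depending only on the data, such that the following holds.
\begin{enumerate}
\item[(i)] If $\osc(\R^N\times(0,T))\le\omega_0$, then every solution in $\R^N\times(0,T)$ has an initial trace $\mu$, and $T\le CT_\mu$.
\item[(ii)] If $\gamma_j\ne1$ for all $j$, then every $\mu$ with $T_\mu>0$ is the initial trace of a solution in $\R^N\times(0,T_\mu/C)$.
\item[(iii)] We have $T_\mu>0$ if and only if $\ell_1(\mu)<\infty$, and $T_\mu=\infty$ if and only if $\ell_1(\mu)=0$.
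\end{enumerate}
\end{theo}

For example, consider $\partial_tu=\partial_1^2u^{1/2}+\partial_2^2u^{3/2}$. The boxes $K(k,1)$ have half-sides $\rho^{-1}$ and $\rho$, where $k=\rho^4$, and the admissible mass in them is of order $\rho^4$. Among the data $|x_2|^b\,dx$ with $b\ge0$, exactly those with $b\le4$ admit a solution. For the same weight on the line $\{x_1=0\}$ the condition is $b\le3$.

We make no claim about the continuity of solutions, or about uniqueness for a given trace. Directions with $\gamma_j=1$ are excluded only in part (ii) of Theorem \ref{thm:trace}.

\section{Preliminaries}\label{sec:prelim}

Condition \eqref{H} is not needed in this section.

\subsection{Notation}
Constants $c$ depend only on the data unless we say otherwise. A \emph{box} is a bounded product of open intervals. For $u$ as in Definition \ref{def} we set $\partial_ju:=m_j^{-1}u^{1-m_j}\partial_ju^{m_j}$ on $\{u>0\}$, and $\partial_ju:=0$ elsewhere. If $h$ is locally Lipschitz and constant near $0$, then $h(u)$ is locally a Lipschitz function of each $u^{m_j}$. Hence $\partial_jh(u)=h'(u)\partial_ju\in L^{p_j}_\loc$ for every $j$. Moreover
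\[
A_j[u]=c_j(x,t,u)|\partial_ju|^{p_j-2}\partial_ju,\qquad c_j(x,t,s):=a_j(x,t,s)\big(m_js^{m_j-1}\big)^{p_j-1}.
\]
For $s$ in a compact subset of $(0,\infty)$, the functions $c_j$ are Lipschitz in $s$ and bounded between two positive constants.

We fix $\sigma\in(0,\min_jm_j)$. When \eqref{H} holds we also require $\sigma(p_+-1)<\theta-1$. Put
\[
b_j:=(m_j-\sigma)(p_j-1)>0,\qquad E[u]:=u^{\sigma-1}A[u]\cdot\nabla u\ge0,
\]
with $E[u]=0$ where $u=0$. Directly from the definitions,
\begin{equation}\label{AE}
|\partial_ju^{m_j}|^{p_j}\le c\,u^{m_j-\sigma}E[u],\qquad |A_j[u]|\le c\,E[u]^{1/p_j'}u^{b_j/p_j}.
\end{equation}
On $\{\eps\le u\le L\}$ we also have $\sum_j|\partial_ju|^{p_j}\le c(\eps,L)E[u]$. A function \emph{vanishes laterally} on $D\times I$ if almost all its time slices belong to $W^{1,1}_o(D)$.

\subsection{A chain rule in time}
The following is a version of the convexity argument of Alt and Luckhaus \cite{AL}.

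\begin{lem}\label{lem:chain}
Let $D$ be a box, $I$ a bounded interval, $z\in L^1(D\times I)$ and $G_j\in L^{p_j'}(D\times I)$. Let $q\ge0$ be a finite measure on $D\times I$ such that $\partial_tz\le\dv G+q$. Let $S\in C^1(\R)$ be convex and non-decreasing, with $S'$ bounded. Let $\phi\ge0$ be Lipschitz and vanish for $t$ near $\partial I$. Suppose that $\psi:=S'(z)\phi$ vanishes laterally and that $\partial_j\psi\in L^{p_j}(D\times I)$ for all $j$. Then
\[
\iint S(z)\,\partial_t\phi\ge\iint G\cdot\nabla\psi-\|\psi\|_\infty\,q(D\times I).
\]
If $\partial_tz=\dv G$, then equality holds with $q=0$, and $S$ need not be monotone.
\end{lem}

\begin{proof}
For small $h>0$ let $\psi^h(t)=h^{-1}\int_t^{t+h}\psi\,ds$. This is an admissible test function. Indeed, we may extend it by zero, contract it slightly towards the centre of $D$ and mollify, and these operations preserve its sign and its upper bound. We obtain
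\[
\iint\frac{z(t)-z(t-h)}h\,\psi\le-\iint G\cdot\nabla\psi^h+\|\psi\|_\infty\,q(D\times I).
\]
By convexity, $(z(t)-z(t-h))S'(z(t))\ge S(z(t))-S(z(t-h))$. We move the difference quotient onto $\phi$ and let $h\to0$. In the case of an equation, taking $h<0$ gives the opposite inequality.
\end{proof}

For bounded $z$ the boundedness of $S'$ is no restriction. For a supersolution $u$ we apply the lemma to $z=-u$. Letting $S'(z)$ approach the characteristic function of $\{u<k\}$, and discarding the non-negative term that contains $S''$, we see that $\min\{u,k\}$ is a supersolution for every $k>0$.

\subsection{Energy estimate and De Giorgi lemma}
For $k\ge0$ let $B_\pm=\big|\int_k^u(s^\sigma-k^\sigma)_\pm\,ds\big|$ and $\hat u=\max\{u,k\}$.

\begin{lem}\label{lem:energy}
On the closure of $D\times(t_0,t_1)$, let $u$ be a solution (sign $+$, $k\ge0$) or a supersolution (sign $-$, $k>0$). Let $0\le\zeta\le1$ be Lipschitz and vanish on the parabolic boundary. Then, with $F=\{\pm(u-k)>0\}$,
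\[
\esssup_t\int_DB_\pm\zeta^{p_+}dx+\iint_FE[u]\zeta^{p_+}\le c\iint_F\Big(\hat u^{1+\sigma}|\partial_t\zeta|+\sum_j\hat u^{\gamma_j+\sigma}|\partial_j\zeta|^{p_j}\Big).
\]
\end{lem}

\begin{proof}
We use Lemma \ref{lem:chain} with $\phi$ equal to $\zeta^{p_+}$ times a trapezoidal function of time, and with $|S'|=(\max\{u,\delta\}^\sigma-k^\sigma)_\pm$ for small $\delta>0$. For the sign $+$ we first take $k>\delta$ and obtain $k=0$ as a limit. The term containing $S''$ is the integral of $\sigma E[u]\phi$ over $F\cap\{u>\delta\}$. On this set $|S'|\le\hat u^\sigma$, so \eqref{AE}, Young's inequality and $\sigma p_j+b_j=\gamma_j+\sigma$ give
\[
p_+|S'|\,|A_j[u]|\,\zeta^{p_+-1}|\partial_j\zeta|\le\frac\sigma{2N}E[u]\zeta^{p_+}+c\,\hat u^{\gamma_j+\sigma}|\partial_j\zeta|^{p_j}.
\]
The corresponding integral over $\{u\le\delta\}$ tends to zero with $\delta$, because $A[u]=0$ on $\{u=0\}$. Finally, $B_\pm\le\hat u^{1+\sigma}\chi_F$.
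\end{proof}

\begin{lem}\label{lem:DG}
Let $Q=K\times(-1,0)$ and $Q'=\frac12K\times(-\frac12,0)$. There is $\nu>0$, depending only on the data, such that the following holds.
\begin{enumerate}
\item[(i)] If $u$ is a solution on $\overline Q$ with $u\le2$ in $Q$ and $|\{u>\frac14\}\cap Q|\le\nu$, then $u\le\frac12$ a.e.\ in $Q'$.
\item[(ii)] If $u$ is a supersolution on $\overline Q$ with $|\{u<1\}\cap Q|\le\nu$, then $u\ge\frac12$ a.e.\ in $Q'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k_n=\frac12-2^{-n-2}$ in case (i) and $k_n=\frac12+2^{-n-1}$ in case (ii). Set $\rho_n=\frac12+2^{-n-1}$, $Q_n=\rho_nK\times(-\rho_n,0)$ and $Y_n=|\{\pm(u-k_n)>0\}\cap Q_n|$. Take a cut-off function $\zeta_n$ for $Q_n$ that equals one on $Q_{n+1}$ and has derivatives bounded by $c2^n$. The right-hand side in Lemma \ref{lem:energy} is then at most $c2^{p_+n}Y_n$.

Let $y(t)$ be the measure of the time slice of $\{\pm(u-k_{n+1})>0\}\cap Q_{n+1}$. On this set $B_\pm\ge4^{-n}/c$, so $y(t)\le c2^{(p_++2)n}Y_n$. Put
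\[
w=\min\{(u-k_n)_\pm,|k_{n+1}-k_n|\}\,\zeta_n^{p_+}.
\]
Between the two levels we have $|\partial_ju|\le1+cE[u]$, and therefore $\iint|\nabla w|\le c2^{p_+n}Y_n$. Whenever $y(t)>0$, Sobolev's inequality in $W^{1,1}$ gives $y(t)^{1-1/N}\le c2^n\int|\nabla w|\,dx$. Hence
\[
Y_{n+1}=\int y\,dt\le c^{\,n+1}Y_n^{1+1/N},
\]
and $Y_n\to0$ if $Y_0$ is small enough.
\end{proof}

\subsection{Dirichlet problems with positive data}

\begin{lem}\label{lem:aux}
Let $D$ be a box, $T>0$, $0<\eps\le1$ and $0\le f\in L^\infty(D)$. There is a solution $v\in C([0,T];L^2(D))$ of \eqref{eq} in $D\times(0,T)$ such that $v(0)=\eps+f$, $\partial_jv\in L^{p_j}(D\times(0,T))$, and $v-\eps$ vanishes laterally. It satisfies
\[
\eps\le v\le\eps+\|f\|_\infty,\qquad\int_D(v(t)-\eps)\,dx\le\int_Df\,dx,\qquad\iint E[v]\le c\int_D(\eps+f)^{1+\sigma}dx.
\]
\end{lem}

\begin{proof}
We use the following case of \cite[Theorem B.1]{NPV}. If the coefficients $\hat c_j(x,t,s)$ lie between two positive constants and are Lipschitz in $s$, then
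\[
\partial_tv=\sum_j\partial_j\big(\hat c_j(x,t,v)|\partial_jv|^{p_j-2}\partial_jv\big)
\]
has a solution in the stated class for any non-negative constant lateral value and any non-negative initial datum in $L^2(D)$. We obtain $\hat c_j$ from $c_j$ by truncating $s$ to the interval $[\eps,\eps+\|f\|_\infty]$.

Let $S$ be convex, with $S'$ bounded and Lipschitz and $S'(\eps)=0$. Lemma \ref{lem:chain} gives
\[
\int_DS(v(t))\,dx+\int_0^t\!\!\int_DS''(v)\sum_j\hat c_j|\partial_jv|^{p_j}=\int_DS(\eps+f)\,dx.
\]
Choosing $S$ to vanish exactly on $[\eps,\eps+\|f\|_\infty]$ yields the pointwise bounds, so $v$ solves \eqref{eq}. Letting $S(s)$ tend to $(s-\eps)_+$ gives the mass bound. The choice $S'(s)=s^\sigma-\eps^\sigma$ on the range of $v$ gives the last estimate.
\end{proof}

We call $v$ the \emph{Dirichlet solution} with data $(\eps,f)$.

\section{Local upper bounds}\label{sec:upper}

In this section we assume \eqref{H} and put $\alpha=1/(\theta-1)$. There is no restriction on the oscillation of the coefficients.

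\begin{lem}\label{lem:supmass}
There is $M_0>0$, depending only on the data, with the following property. If $u$ is a solution on the closure of $2K\times(-2,0)$ and $\esssup_{K\times(-1,0)}u\ge1$, then $\int_{2K}u(x,t)\,dx\ge M_0$ for a set of times $t\in(-2,0)$ of positive measure.
\end{lem}

\begin{proof}
We select a suitable level, in the manner of the Krylov--Safonov argument used in \cite{DiB,CMV}. Let $k_n=2^n$, $\tau_n=\epsilon k_n^{1-\theta}$ and $r_{j,n}=r_j(k_n,\tau_n)$. By \eqref{H} and \eqref{mass} we can fix $\epsilon>0$ so that $\sum_n\tau_n\le1$ and $\sum_nr_{j,n}\le1$ for all $j$. The cylinders
\[
G_n=\Big\{(x,t):\ |x_j|<1+\sum_{i<n}r_{j,i}\ \text{ for all }j,\quad-1-\sum_{i<n}\tau_i<t<0\Big\}
\]
then lie in $2K\times(-2,0)$. Since $u$ is bounded there, there is a largest $n\ge0$ with $\esssup_{G_n}u\ge k_n$. Thus $u\le2k_n$ in $G_{n+1}$.

For some $z\in\overline{G_n}$, the essential supremum of $u$ over $z+\frac12K(k_n,\tau_n)\times(-\tau_n/2,0)$ exceeds $k_n/2$. The cylinder $z+K(k_n,\tau_n)\times(-\tau_n,0)$ lies in $G_{n+1}$. After the scaling \eqref{scale}, Lemma \ref{lem:DG}(i) shows that $\{u>\frac14\}$ has measure greater than $\nu$ in $K\times(-1,0)$. Scaling back, we find a set of times of positive measure at which
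\[
\int_{2K}u\,dx\ge\frac\nu4\big(\tau_nk_n^{\theta-1}\big)^P=\frac\nu4\,\epsilon^P.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
Let $u$ be a solution in $4K\times(0,T)$, where $T\le1$, and suppose that $\int_{4K}u(x,t)\,dx\le M$ for all $t$. There is $\eta>0$ depending only on the data, and $c$ depending also on $M$, such that
\begin{equation}\label{upper}
u\le c\,t^{-\alpha}\ \text{ a.e.\ in }3K\times(0,T),\qquad\int_0^t\!\!\int_{2K}|A[u]|\le c\,t^\eta\ \text{ for }t\le T.
\end{equation}
In particular, for $\varphi\in C^1_o(2K)$ and $0<s<t<T$,
\begin{equation}\label{transport}
\Big|\int\varphi\,u(t)\,dx-\int\varphi\,u(s)\,dx\Big|\le c\,\|\nabla\varphi\|_\infty\,t^\eta.
\end{equation}
\end{prop}

\begin{proof}
Let $(x_0,t_0)\in3K\times(0,T)$ and $k=c_1t_0^{-\alpha}$, and define $\tau$ by $M_0(\tau k^{\theta-1})^P=2M$. If $c_1$ is large, then $2\tau<t_0$, and $2K(k,\tau)\subset\frac12K$ by \eqref{mass} and \eqref{H}. The scaled form of Lemma \ref{lem:supmass} shows that $u\le k$ in $(x_0,t_0)+K(k,\tau)\times(-\tau,0)$. This proves the first estimate.

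Let $0<s<T$ and $L=s^{-\alpha}\ge1$. For $t\in(s/4,s)$ and every $b>0$ we have $\int_{3K}u^b\,dx\le cL^{(b-1)_+}$. We apply Lemma \ref{lem:energy} with $k=0$ in $3K\times(s/4,s)$. Since $\alpha(\gamma_j-1)<1$,
\[
\int_{s/2}^s\int_{2K}E[u]\le cL^\sigma+c\sum_jsL^{\sigma+(\gamma_j-1)_+}\le cL^\sigma.
\]
By \eqref{AE} and H\"older's inequality,
\[
\int_{s/2}^s\int_{2K}|A_j[u]|\le cL^{\sigma/p_j'}\big(sL^{(b_j-1)_+}\big)^{1/p_j}=c\,s^{\eta_j},
\]
where $p_j\eta_j=1-\alpha\max\{\sigma(p_j-1),\gamma_j-1\}$. This number is positive by \eqref{H} and the choice of $\sigma$. We take $\eta=\min_j\eta_j$ and sum over dyadic intervals.
\end{proof}

\section{Comparison principle}\label{sec:comp}

As in \cite{BS,NPV}, we compare functions that are bounded away from zero. The larger function is truncated from below, so it remains a supersolution only up to a measure. We show that this measure is small. A vanishing defect measure at the level zero is also used by Fehrman and Gess \cite{FG}.

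\begin{lem}\label{lem:trunc}
Let $u$ be a supersolution on the closure of $5K\times(0,1)$. Let $0<\eps\le1\le L$ and $w=\min\{\max\{u,\eps\},L\}$. In $Q=4K\times(0,1)$ we have $\partial_tw\ge\dv A[w]-q$ for a measure $q\ge0$, and
\[
q(Q)\le c\,\eps^{\eta_0},\qquad\sum_j\iint_Q|\partial_jw|^{p_j}\le c(\eps,L).
\]
The constants, including $\eta_0>0$, do not depend on $u$.
\end{lem}

\begin{proof}
Write $u_k=\min\{u,k\}$. Then $w=u_L-u_\eps+\eps$ and $A[w]=A[u_L]-A[u_\eps]$. Both $u_L$ and $u_\eps$ are supersolutions, so we may take $q=\partial_tu_\eps-\dv A[u_\eps]\ge0$.

In Lemma \ref{lem:energy} with the sign $-$, the time cut-off enters only through its total variation. Hence the integral of $E[u]$ over $\{u<k\}\cap(\frac92K\times(0,1))$ is at most $c(k)$, and at most $c$ if $k\le1$. With $k=L$ this gives the gradient bound. With $k=\eps$ and \eqref{AE} it shows that the $L^1$-norm of $A_j[u_\eps]$ on the same cylinder is at most $c\,\eps^{b_j/p_j}$. We now test $q$ with a spatial cut-off for $4K\subset\frac92K$, multiplied by trapezoidal functions of time. This gives $q(Q)\le c\,\eps+c\sum_j\eps^{b_j/p_j}$.
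\end{proof}

\begin{lem}\label{lem:comp}
Let $D$ be a box and $Q=D\times(0,T)$. Let $\eps\le v,w\le L$ be functions on $Q$, where $\eps>0$, such that $(v-w)_+$ vanishes laterally and
\[
\mathcal E:=\sum_j\iint_Q|\partial_jv|^{p_j}+|\partial_jw|^{p_j}<\infty.
\]
Suppose that $v$ solves \eqref{eq} with coefficients $\bar a_j$ that satisfy \eqref{coef} and $|\bar a_j-a_j|\le\omega$. Suppose that $\partial_tw\ge\dv A[w]-q$ for a finite measure $q\ge0$. Assume that $t=0$ is a right Lebesgue point of both functions in $L^1(D)$. Then for $0<\delta<1/e$ and almost every $t$,
\[
\int_D(v-w)_+(t)\,dx\le\int_D(v-w)_+(0)\,dx+q(Q)+\delta|D|+c(\eps,L)\,\mathcal E\Big(\frac1{\log(1/\delta)}+\frac\omega{\delta^2}\Big).
\]
If $\omega=0$, the last two terms may be omitted.
\end{lem}

\begin{proof}
Let $z=v-w$. Let $G$ be the flux of $v$ minus that of $w$, and let $\bar c_j$ correspond to $\bar a_j$. With $\Phi_j(\xi)=|\xi|^{p_j-2}\xi$ we have
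\[
G_j=\bar c_j(v)\big(\Phi_j(\partial_jv)-\Phi_j(\partial_jw)\big)+\big(\bar c_j(v)-c_j(w)\big)\Phi_j(\partial_jw).
\]
Since $\Phi_j$ is increasing,
\[
G_j\,\partial_jz\ge-c(\eps,L)\,(|z|+\omega)\big(|\partial_jv|^{p_j}+|\partial_jw|^{p_j}\big).
\]
Following Yamada and Watanabe \cite{YW}, let $S=0$ on $(-\infty,0]$ and
\[
S''(s)=\frac{\chi_{(\delta^2,\delta)}(s)}{s\log(1/\delta)}.
\]
Then $0\le S'\le1$ and $s_+-\delta\le S(s)\le s_+$. Moreover $S''(s)(|s|+\omega)\le1/\log(1/\delta)+\omega/\delta^2$. The claim follows from Lemma \ref{lem:chain}, with $\phi$ a trapezoidal function of time. If $\omega=0$, we let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:reflect}
Suppose that the coefficients do not depend on $x$. Let $v$ be a Dirichlet solution in $4K\times(0,1)$ with data $(\eps,f)$, where $f$ vanishes outside $\rho K$ and $\rho\le1$. For almost every $t$, we have $v(x,t)\ge v(y,t)$ for almost all pairs $x,y\in4K$ such that $|y_j|\ge|x_j|+2\rho$ for all $j$.
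\end{lem}

\begin{proof}
Fix $j$ and $\lambda\in[\rho,4)$. Let $D=4K\cap\{x_j>\lambda\}$, and let $w$ be the reflection of $v$ in the hyperplane $\{x_j=\lambda\}$. Then $w$ solves the same equation in $D\times(0,1)$. We have $w=v$ on the hyperplane. On the other faces of $D$, and at $t=0$, we have $w\ge\eps=v$. Lemma \ref{lem:comp} with $q=0$ and $\omega=0$ gives $v\le w$ in $D\times(0,1)$. The same argument applies to the half-spaces $\{x_j<-\lambda\}$.

Taking $\lambda=|x_j+y_j|/2$ and using Fubini's theorem, we obtain $v(x,t)\ge v(y,t)$ for almost all $x,y$ that differ only in the $j$th coordinate and satisfy $|y_j|\ge|x_j|+2\rho$. The lemma follows by changing one coordinate at a time.
\end{proof}

\section{Harnack inequality}\label{sec:harnack}

\subsection{Lower bounds for Dirichlet solutions}

\begin{lem}\label{lem:spread}
Assume \eqref{H} and let $M>0$. There are $t_M\in(0,\frac15)$ and $c_M,\rho_M\in(0,1)$, depending only on $M$ and the data, with the following property. Let $v$ be a Dirichlet solution in $4K\times(0,1)$ with data $(\eps,f)$. Suppose that $f$ vanishes outside $K$, that $\int f\,dx=M$ and that $\eps|4K|\le M$. Then
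\begin{equation}\label{levelset}
|\{x\in2K:v(x,t)\ge c_M\}|\ge c_M\quad\text{for a.e.\ }t\in(t_M,5t_M).
\end{equation}
If in addition the coefficients do not depend on $x$ and $f$ vanishes outside $\rho_MK$, then $v\ge c_M$ a.e.\ in $\rho_MK\times(t_M,5t_M)$.
\end{lem}

\begin{proof}
The mass of $v$ is at most $2M$, so Proposition \ref{prop:upper} applies. Use \eqref{transport} with $s\downarrow0$ and a cut-off function equal to one on $K$. If $t_M$ is small, we get $\int_{2K}v(t)\,dx\ge M/2$ for $t\le5t_M$. For $t\ge t_M$ we also have $v\le ct_M^{-\alpha}$ in $2K$. Therefore
\[
M/2\le c_M|2K|+ct_M^{-\alpha}\,|\{x\in2K:v(x,t)\ge c_M\}|,
\]
which gives \eqref{levelset} when $c_M$ is small.

Choose $\rho_M$ so that the slabs $\{y\in2K:|y_j|<3\rho_M\}$, $1\le j\le N$, have total measure less than $c_M$. By \eqref{levelset}, $v(y,t)\ge c_M$ on a set of positive measure of points $y$ with $|y_j|\ge3\rho_M$ for all $j$. The last claim now follows from Lemma \ref{lem:reflect}.
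\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}
By scaling we may assume $k=\tau=1$, so that $\int_Ku(x,0)\,dx\ge M:=2^N$.

\emph{Step 1: a level set of definite size.} Let $f$ be the multiple of $u(\cdot,0)\chi_K$ with integral $M$. Then $f\le u(\cdot,0)$. Let $v$ be the Dirichlet solution in $4K\times(0,1)$ with data $(\eps,f)$ and the original coefficients. Let $w$ be as in Lemma \ref{lem:trunc}, with $L$ an upper bound for $u+1$ on $5K\times(0,1)$. Since $w\ge\eps$, the function $(v-w)_+$ vanishes laterally, and it is at most $\eps$ at $t=0$. Lemma \ref{lem:comp} with $\omega=0$ gives
\[
\int_{4K}(v-w)_+(t)\,dx\le\eps|4K|+c\,\eps^{\eta_0}\quad\text{for a.e.\ }t.
\]
We choose $\eps<c_M/2$ so small that Lemma \ref{lem:spread} applies and the right-hand side is at most $c_M^2/4$. Where $v\ge c_M$ and $u<c_M/2$, we have $v-w\ge c_M/2$. By \eqref{levelset} there are therefore a regular time $t_1\in(0,1)$ and a set $F\subset2K$ with
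\[
|F|=c_M/2,\qquad u(\cdot,t_1)\ge\tfrac12c_M\chi_F.
\]

\emph{Step 2: change of scale.} Let $M'=c_M^2/4$, and let $t',c',\rho$ be the constants of Lemma \ref{lem:spread} for the mass $M'$. The exponents $\beta_j=\alpha(\theta-\gamma_j)/p_j$ are positive and their sum is $\alpha$. Fix $R\ge2/t'$ so large that $\rho R^{\beta_j}\ge2$ for all $j$. Apply \eqref{scale} with level $R^{-\alpha}$ and time scale $R$, that is, set
\begin{align*}
\tilde u(x,t)&=R^\alpha u(R^{\beta_1}x_1,\dots,R^{\beta_N}x_N,t_1+Rt),\\
\tilde f(x)&=\tfrac12c_MR^\alpha\chi_F(R^{\beta_1}x_1,\dots,R^{\beta_N}x_N).
\end{align*}
If $C$ is large, then $\tilde u$ is a supersolution on the closure of $5K\times(0,1)$. The function $\tilde f$ has integral $M'$, vanishes outside $\rho K$, and satisfies $\tilde f\le\min\{\tilde u(\cdot,0),R^\alpha\}$. All constants chosen so far depend only on the data.

\emph{Step 3: frozen coefficients.} Let $\bar a_j(t,s)$ be the average over $x\in4K$ of the $j$th coefficient in the equation for $\tilde u$. These averages satisfy \eqref{coef} and differ from the coefficients by at most $\omega_0$. Let $v$ be the Dirichlet solution in $4K\times(0,1)$ with coefficients $\bar a_j$ and data $(\eps,\tilde f)$, where $\eps\le\min\{c'/2,M'/|4K|\}$ is a new parameter. By Lemma \ref{lem:spread},
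\[
v\ge c'\quad\text{a.e.\ in }Q_1:=\rho K\times(t',5t').
\]
Let $w=\min\{\max\{\tilde u,\eps\},L\}$ with $L=R^\alpha+1$. Lemmas \ref{lem:aux} and \ref{lem:trunc} bound the quantity $\mathcal E$ of Lemma \ref{lem:comp} by $c(\eps)$. Again $(v-w)_+\le\eps$ at $t=0$. Integrating the conclusion of Lemma \ref{lem:comp} in time, we obtain
\begin{equation}\label{small}
\frac{c'}2\,\big|\{\tilde u<c'/2\}\cap Q_1\big|\le c\,(\eps+\eps^{\eta_0})+c\,\delta+c(\eps)\Big(\frac1{\log(1/\delta)}+\frac{\omega_0}{\delta^2}\Big).
\end{equation}
We can make the right-hand side as small as we wish by choosing first $\eps$, then $\delta$, and then $\omega_0$.

\emph{Step 4: the pointwise bound.} Fix $\tau_0\le t'/2$ such that $K(c'/2,\tau_0)\subset\frac\rho2K$. For $z\in\frac\rho2K\times(\frac32t',5t')$, the cylinder $z+K(c'/2,\tau_0)\times(-\tau_0,0)$ lies in $Q_1$. By \eqref{small} we can choose $\eps,\delta,\omega_0$, depending only on the data, so that the scaled form of Lemma \ref{lem:DG}(ii) applies in all these cylinders. Hence $\tilde u\ge c'/4$ a.e.\ in $\frac\rho2K\times(\frac32t',5t')$. Since $\rho R^{\beta_j}\ge2$ and $t_1<1\le Rt'/2$, it follows that
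\[
u\ge\tfrac14c'R^{-\alpha}\quad\text{a.e.\ in }K\times(2Rt',4Rt').
\]
This is the assertion with $\kappa=2Rt'$. \qed

\subsection{Proof of Theorem \ref{thm:harnack}}
Let $k=\tau=1$. By Lemma \ref{lem:supmass} there is a regular time $t_0\in(-2,0)$ with $\int_{2K}u(x,t_0)\,dx\ge M_0$. By \eqref{mass} and \eqref{H} we can choose a small level $k_1$ and a time scale $\tau_1\ge3$, depending only on the data, such that
\[
k_1|K(k_1,\tau_1)|=M_0,\qquad2K\subset K(k_1,\tau_1).
\]
Let $\kappa_1,C_1$ be the constants of Theorem \ref{thm:weak}. If $C$ is large, that theorem applies at the time $t_0$ and gives $u\ge k_1/C_1$ a.e.\ in $K(k_1,\tau_1)\times(t_0+\kappa_1\tau_1,t_0+2\kappa_1\tau_1)$. This cylinder contains $K\times(\kappa_1\tau_1,\kappa_1\tau_1+1)$. We take $\kappa=\kappa_1\tau_1$. \qed

\subsection{Proof of Theorem \ref{thm:elliptic}(i)}
By \eqref{S} there is $s>0$ with
\[
P\gamma_+-\Gamma<s,\qquad(P-1)s<\Gamma.
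\]
The function $\tilde u=u^s$ is a time-independent solution of \eqref{eq} with exponents $m_j/s$ and $p_j$ and with coefficients $a_j(x,\tilde u^{1/s})$. These coefficients satisfy \eqref{coef} with a new constant. The new equation has homogeneities $\gamma_j/s$ and critical exponent $(s+\Gamma)/(sP)$, so the two inequalities for $s$ are exactly condition \eqref{H} for it. Its box of level $k^s$ and time scale $\tau k^{s-1}$ is $K(k,\tau)$. The claim follows from Theorem \ref{thm:harnack} applied to $\tilde u$. \qed

\section{Optimality of the range}\label{sec:opt}

In this section $a_j\equiv1$, and the coordinates are ordered so that $\gamma_N=\gamma_+$. Outside the stated ranges we show that repeated use of $(*)$ produces boxes on which the solution is too large.

\subsection{Proof of Theorem \ref{thm:iff}}
If \eqref{H} holds, then $(*)$ follows from Theorem \ref{thm:harnack}, applied at Lebesgue points of $u$, and from weak continuity in time.

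Conversely, suppose that $(*)$ holds and \eqref{H} fails. We use the solutions of Lemma \ref{lem:cauchy} with $0\le f\le1$ and $f\not\equiv0$. They satisfy $u\le1$ and $\int u(t)\,dx\le M:=\int f\,dx$. By \eqref{mass}, every application of $(*)$ to such a solution yields
\begin{equation}\label{contra}
M\ge C^{-N-1}2^N\big(\tau k^{\theta-1}\big)^P,\qquad k\le1.
\end{equation}

\emph{Case 1: $\theta\le1$.} Suppose that $u$ does not vanish a.e.\ in $\{t>d\}$. This is true for some $d>0$. Apply $(*)$ at a point with $t_0>d$ and $u>0$, with $\tau=t_0/(2C)$. By weak continuity, $u$ does not vanish a.e.\ in $\{t>(1+\kappa/(4C))d\}$. So $d$, and with it $\tau$, can be taken arbitrarily large. This contradicts \eqref{contra}, since $k^{\theta-1}\ge1$.

\emph{Case 2: $\gamma_N\ge\theta$.} Here $N\ge2$, because $\theta=\gamma_1+p_1$ when $N=1$. Let $f$ be the characteristic function of $\Sigma=(-R,R)^{N-1}\times(-1,1)$. We first show that, for large $R$, the solution does not vanish a.e.\ in $\{|x_N|>1\}$.

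Suppose that it does. Write $x=(x',x_N)$. Let $0\le\varphi(x')\le1$ be supported in $(-R,R)^{N-1}$ and equal to one on $(-R/2,R/2)^{N-1}$, with $|\nabla\varphi|\le c/R$. By Lemma \ref{lem:cauchy}, the integrals of $|\partial_ju^{m_j}|^{p_j}=|A_j[u]|^{p_j'}$ are at most $cR^{N-1}$. For $t\le1$, the equation and H\"older's inequality give
\[
\int_\Sigma\varphi\,(1-u(t))\,dx\le\frac cR\sum_{j<N}\int_0^1\!\!\int_\Sigma|A_j[u]|\le cR^{N-2}.
\]
On the other hand, Chebyshev's inequality shows that $\int|\partial_Nu^{m_N}|^{p_N}dx_N\le c$ for at least half of the points $(x',t)\in(-R/2,R/2)^{N-1}\times(0,1)$. On the corresponding lines $u^{m_N}$ is uniformly H\"older continuous and vanishes at $x_N=1$. Thus $\int_{-1}^1(1-u)\,dx_N\ge1/c$ on these lines. It follows that $R^{N-1}\le cR^{N-2}$, which is false for large $R$.

We fix such an $R$. After a reflection, $u$ does not vanish a.e.\ in $\{x_N>1\}$. Extend $u$ by zero to $t\le0$. Since $f=0$ in $\{x_N>1\}$, the extension is a solution in
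\[
G=\{x_N>1\}\times\R.
\]
Suppose that $u$ does not vanish a.e.\ in $\{x_N>1+d\}$, which is true for some $d>0$. Apply $(*)$ at a point of this set where $u>0$, choosing $\tau$ so that $r_N(k,\tau)=d/(2C)$. The required cylinder lies in $G$, however large its other sides are. We conclude that $u$ does not vanish a.e.\ in $\{x_N>1+(1+1/(4C^2))d\}$. Hence $d$ can be taken arbitrarily large. But $k\le1$ and $\theta\le\gamma_N$ give
\[
\tau k^{\theta-1}\ge\tau k^{\gamma_N-1}=\big(d/(2C)\big)^{p_N},
\]
which contradicts \eqref{contra}. \qed

\subsection{Proof of Theorem \ref{thm:elliptic}(ii)}
If \eqref{S} fails, then $P>1$. We construct a potential of the cube $K$. Fix $\varphi\in C_o^\infty(2K)$ equal to one near $\overline K$. For $n\ge3$ let $\eps=1/n$, and consider the stationary equation in $nK\setminus\overline K$ with the value $1$ on $\partial K$ and $\eps$ on $\partial(nK)$. We truncate the argument of $c_j$ to $[\eps,1]$. The resulting operator is bounded, coercive and pseudomonotone, so there is a solution $v$; see \cite[Chapter 2]{Li}. Testing with $(v-1)_+$ and $(\eps-v)_+$ gives $\eps\le v\le1$, so the truncation can be removed. We extend $v$ by $1$ in $K$.

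If $h$ is Lipschitz and $h(\eps)=0$, then the test function $h(v)-h(1)\varphi$ gives
\[
\int h'(v)\,A[v]\cdot\nabla v\,dx=h(1)J,\qquad J:=\int A[v]\cdot\nabla\varphi\,dx.
\]
Take $h(s)=s^\sigma-\eps^\sigma$. By \eqref{AE} and Young's inequality, $\int E[v]\,dx$ and $J$ are bounded independently of $n$. Next take $h(s)=\min\{(s-k)_+,k\}$ with $\eps\le k\le\frac12$. We obtain $\int|\partial_jh(v)|^{p_j}dx\le ck^{p_j-\gamma_j}$. Troisi's inequality \cite{Tr} states that, for $P>1$ and compactly supported $g$,
\[
\|g\|_{L^{N/(P-1)}}^N\le c\prod_j\|\partial_jg\|_{L^{p_j}}.
\]
Applied to $g=h(v)$, it yields $k^N|\{v\ge2k\}|^{P-1}\le ck^{N-\Gamma}$.

By Lemma \ref{lem:compact}, a subsequence converges as $n\to\infty$ to a stationary solution $u\le1$ in $\R^N\setminus\overline K$, and
\begin{equation}\label{marc}
|\{u\ge k\}|\le c\,k^{-\Gamma/(P-1)}\quad\text{for }0<k\le1.
\end{equation}
Since $u=1$ in $K$ and $\partial_Nu^{m_N}\in L^{p_N}(\R^N)$, the function $u$ does not vanish a.e.\ in $\{x_N>1\}$.

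If $(*)$ were true, the iteration in Case 2 above would produce boxes $K(k,\tau)$ with $k\le1$ and arbitrarily large $r_N$, such that $u\ge k/C$ on a translate of $C^{-1}K(k,\tau)$. Because \eqref{S} fails, $\Gamma-P\gamma_N\le-\Gamma/(P-1)$. Therefore
\[
|K(k,\tau)|=2^Nr_N^{p_NP}k^{\Gamma-P\gamma_N}\ge2^Nr_N^{p_NP}k^{-\Gamma/(P-1)},
\]
which contradicts \eqref{marc} for large $r_N$. \qed

\section{Initial traces}\label{sec:trace}

This section contains the proof of Theorem \ref{thm:trace}.

\subsection{Existence of the trace}
Let $C_1$ be the constant $C$ of Theorem \ref{thm:weak}, and let $(C_1+1)\tau<T$. For $R>0$, let $k_0$ be $C_1$ times the essential supremum of $u$ over $(R+1)K\times(\tau,(C_1+1)\tau)$. We claim that
\begin{equation}\label{apriori}
\int_{x+K(k,\tau)}u(y,t)\,dy\le k|K(k,\tau)|\qquad\text{for }x\in RK,\ k>k_0,\ 0<t<\tau.
\end{equation}
If this failed at a regular time, Theorem \ref{thm:weak} would give $u\ge k/C_1$ on an open subset of that cylinder, contrary to the definition of $k_0$. Weak continuity extends the estimate to all $t\in(0,\tau)$.

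By \eqref{apriori}, the mass of $u$ on each compact set is bounded for $t<\tau$. The scaled form of \eqref{transport} then shows that $\int\varphi\,u(t)\,dx$ converges as $t\downarrow0$ for every $\varphi\in C^1_o(\R^N)$. Thus $u$ has an initial trace $\mu$. Since the boxes are open, \eqref{apriori} gives $\ell_\tau(\mu)\le1$. Hence $T_\mu\ge T/(C_1+1)$, which proves (i).

\subsection{Existence of solutions}
Let $f_n$ be the mollification, at scale $1/n$, of the restriction of $\mu$ to $nK$. Let $u_n$ be the solution of Lemma \ref{lem:cauchy} with datum $f_n$. Fix $\tau$ with $\ell_\tau(\mu)\le1$, and write $K_k=K(k,\tau)$ and $r_j(k)=r_j(k,\tau)$. Given $R>0$, there is $k_0$ such that
\begin{equation}\label{fn}
\int_{x+K_k}f_n\,dy\le2k|K_k|\qquad\text{for all }n,\ x\in R\overline K,\ k\ge k_0.
\end{equation}
Call a pair $(x,k)$ \emph{admissible} if $k\ge k_0$, $x_j=0$ in the slow directions, and $|x_j|\le R-8r_j(k)$ in the fast directions. Since no $\gamma_j$ equals one, we can fix $\lambda>1$ such that
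\[
r_j(\lambda k)\ge4r_j(k)\ \text{ if }\gamma_j>1,\qquad r_j(\lambda k)\le\tfrac12r_j(k)\ \text{ if }\gamma_j<1.
\]
If $(x,k)$ is admissible, then $x+4K_k$ is covered by at most $n_0$ boxes $y+K_{\lambda k}$, where $y_j=0$ in the slow directions and $|y_j-x_j|\le4r_j(k)$ in the fast ones. All these pairs $(y,\lambda k)$ are admissible, and $n_0$ depends only on the data. Put $n_1=n_0\lambda^{P(\theta-1)}$.

We claim that there is $\delta\in(0,1)$, depending only on the data, such that
\begin{equation}\label{induct}
\int_{x+K_k}u_n(y,t)\,dy\le(2n_1+1)\,k|K_k|\qquad\text{for all admissible }(x,k)\text{ and }t<\delta\tau.
\end{equation}
This is obvious when $k\ge\|u_n\|_\infty$. It therefore suffices to prove it at the level $k$, assuming it at the level $\lambda k$. The covering, \eqref{mass} and \eqref{fn} then give
\[
\int_{x+4K_k}u_n(y,t)\,dy\le n_1(2n_1+1)\,k|K_k|,\qquad\int_{x+4K_k}f_n\,dy\le2n_1k|K_k|.
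\]
After the scaling \eqref{scale} we may apply \eqref{transport} with $M=2^Nn_1(2n_1+1)$, $s\downarrow0$, and a cut-off function equal to one on $K$. We obtain
\[
\int_{x+K_k}u_n(y,t)\,dy\le(2n_1+c\,\delta^\eta)\,k|K_k|.
\]
This proves \eqref{induct} when $c\,\delta^\eta\le1$.

The number $\delta$ does not depend on $R$, and for a suitable $R$ any compact set is covered by finitely many admissible boxes. Hence the local masses of $u_n$ are bounded on $(0,\delta\tau)$, uniformly in $n$. By Proposition \ref{prop:upper}, the sequence is locally bounded in $\R^N\times(0,\delta\tau)$, and for $\varphi\in C_o^1(\R^N)$ and $t<\delta\tau$,
\[
\Big|\int\varphi\,u_n(t)\,dx-\int\varphi f_n\,dx\Big|\le c(\varphi,\mu,\tau)\,t^\eta.
\]
This holds for every $\tau$ with $\ell_\tau(\mu)\le1$. Lemma \ref{lem:compact} provides a subsequence that converges to a solution in $\R^N\times(0,\delta T_\mu)$, and the last estimate shows that its initial trace is $\mu$. This proves (ii).

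\subsection{The growth condition}
If $\gamma_+\le1$, the boxes $K(k,\tau)$ stay bounded as $k\to\infty$, while $k|K(k,\tau)|\to\infty$. Then $\ell_\tau(\mu)=0$ for all $\tau$.

Let $\gamma_+>1$ and $\tau'\le\tau$. We have $K(k,\tau')\subset K(k',\tau)$ for $k'=k(\tau'/\tau)^{1/(\gamma_+-1)}$. By \eqref{mass},
\[
\ell_{\tau'}(\mu)\le(\tau'/\tau)^b\,\ell_\tau(\mu),\qquad b=P\,\frac{\theta-\gamma_+}{\gamma_+-1}>0.
\]
Conversely, let $k\ge1$, and let $\lambda$ be large in terms of $\tau/\tau'$. Then $K(k,\tau)$ is covered by a bounded number of translates of $K(\lambda k,\tau')$. The translations are needed only in directions with $\gamma_j\le1$, so they have bounded length. Hence $\ell_\tau(\mu)\le c(\tau,\tau')\,\ell_{\tau'}(\mu)$. These two inequalities imply (iii). \qed

\appendix
\section{Compactness and solutions with bounded data}

Neither \eqref{H} nor a bound for the oscillation is needed here.

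\begin{lem}\label{lem:compact}
Let the open sets $G_n$ increase to $G$, and let $u_n$ be locally uniformly bounded solutions in $G_n$. A subsequence converges a.e.\ to a solution $u$ in $G$. Along it, $\partial_ju_n^{m_j}\rightharpoonup\partial_ju^{m_j}$ in $L^{p_j}_\loc$ and $A_j[u_n]\rightharpoonup A_j[u]$ in $L^{p_j'}_\loc$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:energy} and \eqref{AE}, the sequences $E[u_n]$, $\partial_ju_n^{m_j}$ and $A_j[u_n]$ are locally bounded in $L^1$, $L^{p_j}$ and $L^{p_j'}$ respectively. Let $S$ be smooth and convex and vanish near zero. Then $\nabla S(u_n)$ is locally bounded in $L^1$. By Lemma \ref{lem:chain},
\[
\partial_tS(u_n)=\dv\big(S'(u_n)A[u_n]\big)-S''(u_n)A[u_n]\cdot\nabla u_n.
\]
By \cite[Corollary 4]{Si}, $S(u_n)$ is precompact in $L^1_\loc$. Such functions $S$ approximate the identity uniformly on $[0,\infty)$, so $u_n$ is precompact as well. Along a subsequence, $u_n\to u$ a.e., $\partial_ju_n^{m_j}\rightharpoonup\partial_ju^{m_j}$ and $A[u_n]\rightharpoonup\mathcal A$. Thus $\partial_tu=\dv\mathcal A$, and it remains to identify $\mathcal A$.

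On a compact subset of $\{u=0\}$, \eqref{AE} and H\"older's inequality show that $A[u_n]\to0$ in $L^1$. So $\mathcal A=0$ a.e.\ on $\{u=0\}$.

Fix $\eps>0$ and let $w_n=(u_n-\eps)_+$ and $w=(u-\eps)_+$. Let $\phi\ge0$ be a test function supported in a small cylinder. Apply the equality in Lemma \ref{lem:chain}, with $S'(s)=(s-\eps)_+$, to $u_n$ and to $u$. This gives
\[
\iint\phi\,A[u_n]\cdot\nabla w_n\longrightarrow\iint\phi\,\mathcal A\cdot\nabla w.
\]
On the left we may replace $A_j[u_n]$ by
\[
\hat A_j^n:=\chi_{\{u_n>\eps\}}A_j[u_n]=c_j(x,t,w_n+\eps)|\partial_jw_n|^{p_j-2}\partial_jw_n.
\]
Any weak limit $\hat{\mathcal A}$ of $\hat A^n$ equals $\mathcal A$ on $\{u>\eps\}$, and $\nabla w=0$ elsewhere. So on the right we may replace $\mathcal A$ by $\hat{\mathcal A}$. The coefficients $c_j(x,t,w_n+\eps)$ converge boundedly a.e. By monotonicity, for all $\xi_j\in L^{p_j}$,
\[
\iint\phi\sum_j\big(\hat{\mathcal A}_j-c_j(x,t,w+\eps)|\xi_j|^{p_j-2}\xi_j\big)(\partial_jw-\xi_j)\ge0.
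\]
Minty's argument now gives $\mathcal A=A[u]$ on $\{u>\eps\}$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{lem}\label{lem:cauchy}
Let $0\le f\in L^\infty(\R^N)$ have compact support. There is a solution $u$ in $\R^N\times(0,\infty)$ with initial trace $f\,dx$ such that
\[
u\le\|f\|_\infty,\qquad\int u(t)\,dx\le\int f\,dx,\qquad\iint|\partial_ju^{m_j}|^{p_j}\le c\,\|f\|_\infty^{m_j}\int f\,dx.
\]
Its extension by zero to $t\le0$ is a solution outside $\operatorname{supp}f\times\{0\}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:compact} to the Dirichlet solutions in $nK\times(0,n)$ with data $(n^{-N-1},f)$. The three estimates follow from Lemma \ref{lem:aux} and \eqref{AE}. The fluxes are bounded in $L^{p_j'}$ up to $t=0$. We may therefore pass to the limit in the weak formulation and obtain
\[
\int_0^\infty\!\!\int A[u]\cdot\nabla\varphi-u\,\partial_t\varphi\,dx\,dt=\int f(x)\varphi(x,0)\,dx
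\]
for all $\varphi\in C_o^\infty(\R^{N+1})$. This gives the remaining claims.
\end{proof}

\end{document}
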